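\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pdiv}{pdiv}
\DeclareMathOperator{\fin}{fin}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Ainf}{A_{\inf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
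\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}
\numberwithin{equation}{subsection}

\begin{document}

\title{Wach modules for finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field. We classify commutative finite flat $p$-group schemes and $p$-divisible groups over $\OO_K[[t_1,\ldots,t_d]]$ by cyclotomic $(\varphi,\Gamma)$-modules of height one which are generated by invariants modulo $[\varepsilon^{1/p}]-1$. Cais and Lau treated $p$-divisible groups when $p>2$ and $K$ lies in the cyclotomic tower; here $p$ and $K$ are arbitrary. For finite group schemes the modulus is optimal, and it must be strengthened slightly for an explicit class of $2$-adic fields. The modules descend to a noetherian ring when $K$ is cyclotomic, and for every $K$ when the group scheme is killed by $p$.
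\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be any prime, $k$ a perfect field of characteristic $p$, and $K$ a finite totally ramified extension of $F=W(k)[1/p]$. For $d\ge0$ we abbreviate $t=(t_1,\ldots,t_d)$ and put $R=\OO_K[[t]]$. Let $\pdiv(R)$ be the category of $p$-divisible groups over $R$, and $\fin(R)$ the category of commutative finite flat group schemes of $p$-power order over $R$. Cais and Lau \cite[Theorem 1]{CL} describe $\pdiv(R)$ by $(\varphi,\Gamma)$-modules when $p>2$ and $K$ is contained in some $F_r=F(\mu_{p^r})$. We remove both hypotheses and extend the description to $\fin(R)$.

Let $L$ be the completion of $K_\infty=K(\mu_{p^\infty})$, let $\Gamma_K=\Gal(K_\infty/K)$, and put
\[
A_L=W(\OO_{L^\flat}),\qquad \Fn_L=W(\Fm_{L^\flat}),\qquad \FS_\infty=A_L[[t]].
\]
The Frobenius and the action of $\Gamma_K$ are extended to $\FS_\infty$ by $\varphi(t_i)=t_i^p$ and $\gamma(t_i)=t_i$. For a system $\varepsilon=(1,\zeta_p,\zeta_{p^2},\ldots)\in L^\flat$ of primitive roots of unity let $u_r=[\varepsilon^{1/p^r}]-1$ and $E=u_0/u_1$.

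A \emph{BT module} is a $\varphi$-module $\FM$ such that $\varphi^*\FM\to\FM$ is injective with cokernel killed by $E$. We require it to be either finite \emph{free}, or \emph{torsion}, which means that the underlying module is the cokernel of an isogeny of finite free modules. A \emph{Wach module} is a BT module over $\FS_\infty$ with a continuous action of $\Gamma_K$ such that
\[
\FM/u_1\FM\quad\text{is generated by its $\Gamma_K$-invariants.}
\]
We call it \emph{strong} if the same holds for $\FM\otimes_{\FS_\infty}(A_L/u_1\Fn_L)[[t]]$. Finally, $K$ is called \emph{special} if $p=2$ and the maximal unramified extension $K^{\mathrm{nr}}$ is an extension of odd degree of $F^{\mathrm{nr}}(\zeta+\zeta^{-1})$ for some root of unity $\zeta$ of $2$-power order.

\begin{thm}\label{Th:Main}
For all $p$, $K$, and $d$ the following holds.
\begin{enumerate}
\item The category $\pdiv(R)$ is anti-equivalent to the category of free Wach modules.
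\item The category $\fin(R)$ is anti-equivalent to the category of strong torsion Wach modules.
\item All torsion Wach modules are strong if and only if $K$ is not special.
\end{enumerate}
\end{thm}

Thus $\fin(R)$ is classified by all torsion Wach modules as soon as $p>2$ or $\sqrt{-1}\in K$. There is no field $K$ for which $u_1$ can be replaced by an element of smaller valuation, even for modules killed by $p$; see Proposition \ref{Pr:Sharp}. For $d=0$ the theorem characterizes the finite flat representations of $\Gal(\bar K/K)$, and all their models, inside the cyclotomic $(\varphi,\Gamma)$-module; see Corollary \ref{Co:Galois}.

The ring $A_L$ is perfect, and its natural imperfect substitutes fail for general $K$ by results of Wach, Watanabe, and Pentland; see \cite{Wat2}. In two cases we descend to noetherian coefficients. The first is the setting of \cite{CL}.

\begin{thm}\label{Th:Cyc}
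Let $K\subseteq F_r$ with $r\ge1$ and $p$ arbitrary, and consider BT modules $\FM$ over $\FS_r=W(k)[[u_r,t]]$ with an action of\/ $\Gamma_K$.
\begin{enumerate}
\item The category $\pdiv(R)$ is anti-equivalent to the category of free $\FM$ such that $\Gamma_K$ acts trivially on $\FM/u_r\FM$.
\item If $K$ is not special, $\fin(R)$ is anti-equivalent to the category of torsion $\FM$ such that $\FM/u_1\FM$ is generated by invariants.
\item If $K$ is special and $r\ge2$, the same holds with $u_1u_r$ in place of $u_1$.
\end{enumerate}
\end{thm}

For $p>2$, part (1) is the equivalence of categories asserted in \cite[Theorem 1]{CL}. Our functor is constructed differently, and we do not compare the two.

For the second case let $\OO_0\subset\OO_{L^\flat}$ be the valuation ring of the field of norms of $K_\infty/K$. Let $\OO_r=\varphi^{-r}(\OO_0)$, a discrete valuation ring with maximal ideal $\Fm_r$.

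\begin{thm}\label{Th:Norms}
Let $K$ be arbitrary and let $r$ be sufficiently large, depending only on $K$. The objects of $\fin(R)$ killed by $p$ are anti-equivalent to the finite free $(\varphi,\Gamma_K)$-modules over $\OO_r[[t]]$ for which $E$ kills the cokernel of the linearization of $\varphi$ and which have a basis that is invariant modulo $u_1\Fm_r$. If $K$ is not special, a basis invariant modulo $u_1$ suffices.
\end{thm}

Wach modules describe lattices in crystalline representations over unramified and cyclotomic fields \cite{Ber,KR}, and over unramified relative bases \cite{Abh}. For $K=F$ and small weights there is a torsion version due to Wach \cite{Wach}. Prismatic crystals over $\OO_{F_r}$ are described by $q$-connections in \cite{GLQ,Liu}, which is close in spirit to the case $K=F_r$, $d=0$ of Theorem \ref{Th:Cyc}. For general $K$ the nearest result is that of Watanabe \cite{Wat1}, from whom we take the ring $A_L$. He describes crystalline lattices of all weights by a triviality condition in the sense of Morrow--Tsuji \cite{MT}, together with a second condition on $\varphi$-finite vectors. The main novelty here is the treatment of torsion objects for arbitrary ramification. Other classifications of $\fin(R)$ use Breuil--Kisin modules \cite{Kis,Lau1,Lau2} or $F$-gauges \cite{MM}. The first of these, in the prismatic form of Ansch\"utz--Le Bras \cite{AL}, is an input for us.

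\medskip

We sketch the proof of Theorem \ref{Th:Main} for $d=0$. The functor is the value of the prismatic Dieudonn\'e crystal on $\FS_\infty$. The difficulty is to find a Breuil--Kisin module inside the scalar extension $\FM$ to $\Ainf$ of a torsion Wach module, since rational $p$-adic Hodge theory is not available.

First we correct the given generators so that they are invariant modulo a little more than $u_1$. This is possible when the Kummer classes that die over $K_\infty$ are classes of units, and it is here that special fields occur. Then we move the generators to a finite level $n$ of the Kummer tower of a prime element. Applying $\varphi$ lowers the level by one and improves the invariance by a factor $E$, but the new elements only generate $\varphi(\FM)$, which lies between $E\FM$ and $\FM$. An Ax--Sen--Tate theorem for modules (Proposition \ref{Pr:AST}) allows us to return to $\FM$ without raising the level. It succeeds because the optimal Ax--Sen--Tate constant $1/(p-1)$, found by Le Borgne \cite{LB}, is exactly the valuation of $u_1$. After $n$ steps we have a Breuil--Kisin module.

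\section{BT modules and Dieudonn\'e crystals}

In this section we fix the notation and collect the known results that we use.

\subsection{Period rings}

Write $W=W(k)$ and $e=[K:F]$. Let $C$ be the completion of $\bar K$, let $\GG_K=\Gal(\bar K/K)$, and let $\HH_K$ be the kernel of the cyclotomic character $\chi$. Put $\Ainf=W(\OO_{C^\flat})$; the kernel of $\theta:\Ainf\to\OO_C$ is generated by $E$. We use the same letter for an element of $\Ainf$ and its reduction modulo $p$. The valuation of $C^\flat$ is normalized by $v(E)=1$, so that $v(u_0)=p/(p-1)$ and $v(u_1)=1/(p-1)$.

Fix a prime element $\pi$ of $K$ and $\varpi=(\pi,\pi^{1/p},\ldots)\in C^\flat$. Put $z=[\varpi]$, and let $P\in W[z]$ be the minimal polynomial of $\pi$, so $P\Ainf=E\Ainf$. For $g\in\GG_K$ we have $g(\varpi)=\varepsilon^{\kappa(g)}\varpi$ with $\kappa(g)\in\ZZ_p$. Let $\GG_\pi$ be the stabilizer of $\varpi$. Its fixed field in $C$ is perfectoid, with tilt the completed perfection of $k((\varpi))$.

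We consider the $\GG_K$-stable ideals
\[
\Fn=W(\Fm_{C^\flat}),\qquad \Fb=u_1\Fn,\qquad \Fa=u_0\Fn=\varphi(\Fb)=P\Fb .
\]
If $M$ is an $\Ainf$-module killed by a power of $p$, then
\begin{equation}\label{Eq:n}
\Fn M=\textstyle\bigcup_{\delta}z^\delta M\qquad(\delta\in\ZZ[1/p],\ \delta>0).
\end{equation}
The ring $\Ainf/\Fb$ is an extension of $\Ainf/u_1$ by $W(\bar k)$, and $E$ acts on both as $p$. Hence $\Ainf/\Fb$ is $p$-adically complete and has neither $p$-torsion nor $E$-torsion.

\begin{definition}
Let $M$ be a module with a semilinear action of $\GG_K$ and let $\Fc$ be a stable ideal. An element $m\in M$ is \emph{$\Fc$-invariant in $M$} if $(g-1)m\in\Fc M$ for all $g\in\GG_K$. The ring of $\Fc$-invariant elements of $\Ainf$ is denoted by $A^\Fc$.
\end{definition}

We have $W[[z]]\subseteq A^\Fa\subseteq A^\Fb$ because $g(z)-z\in zu_0\Ainf$. If $M$ is an $\Ainf$-module without $E$-torsion, the identity $(g-1)(Pm)=P(g-1)m+(gP-P)g(m)$ therefore shows:
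\begin{equation}\label{Eq:P}
m\text{ is $\Fb$-invariant in $M$}\iff Pm\text{ is $\Fa$-invariant in $M$.}
\end{equation}

\subsection{BT modules}

Let $S$ be one of the rings
\[
\FS_\pi=W[[z,t]],\qquad \FS_r=W[[u_r,t]],\qquad \FS_\infty=A_L[[t]],\qquad \FS_{\inf}=\Ainf[[t]],
\]
where $\FS_r$ is used only when $K\subseteq F_r$. Over $\FS_\pi$ the letter $E$ is to be read as $P$. We put $I=(t_1,\ldots,t_d)$ and note that $\varphi(I^n)\subseteq I^{n+1}$ for $n\ge1$. Scalar extension to $\FS_{\inf}$ is denoted by $\FM\mapsto\FM_{\inf}$.

\begin{definition}
An $S$-module $\FM$ is \emph{torsion} if it is killed by a power of $p$ and has a resolution $0\to S^h\to S^h\to\FM\to0$. A \emph{BT module} is a finite free or torsion module with a $\varphi$-linear endomorphism whose linearization is injective with cokernel killed by $E$. Galois actions on BT modules are understood to be semilinear, compatible with $\varphi$, and continuous for the $(p,E,I)$-adic topology.
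\end{definition}

\begin{remarks}\label{Re:BT}
Let $\FM$ be torsion with $p^N\FM=0$, and let $X$ be the matrix of a resolution. Since $X$ divides $p^N$, the resolution stays exact over every $S$-algebra $S'$ without $p$-torsion, and $\FM\otimes_SS'$ is naturally the kernel of $X$ on $(S'/p^N)^h$. Thus $\FM$ and all $\FM/I^n\FM$ are $E$-torsion free and $E$-adically separated, and $\FM$ is $I$-adically complete. For $S=\FS_\infty$ it also follows that $\FM=(\FM_{\inf})^{\HH_K}$. The same statements hold for free modules.

A BT module has a unique map $\psi:\FM\to\varphi^*\FM$ whose compositions with the linearization of $\varphi$ are $E$. Hence the linearization stays injective modulo $I^n$, and scalar extension preserves BT modules.
\end{remarks}

We use the following fact \cite[Tag 0912]{Stacks}. If $J$ is an ideal of a noetherian ring $B$ and $(M_n)$ is a surjective system of flat $B/J^n$-modules, then $M=\varprojlim M_n$ is flat over $B$, and $Q\otimes M=\varprojlim Q\otimes M_n$ for finite $Q$. It implies that $\Ainf$ is faithfully flat over $W[[z]]$ and $W[[u_r]]$, and then that $\FS_{\inf}$ is faithfully flat over $\FS_\pi$ and $\FS_r$.

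Let $(S_0,\HH)$ be $(W[[z]],\GG_\pi)$ or $(W[[u_r]],\HH_K)$. By Fontaine \cite[A.1.2]{Fon}, the functor $D\mapsto T=(D\otimes W(C^\flat))^{\varphi=1}$ is an equivalence from \'etale $\varphi$-modules over $S_0[1/E]$ killed by a power of $p$ to finite abelian $p$-groups with a continuous action of $\HH$, and $D\otimes W(C^\flat)=T\otimes W(C^\flat)$.

\begin{lemma}\label{Le:ff}
Let $\FN'$ and $\FN$ be BT modules over $S_0[[t]]$, both free or both torsion. Every $\HH$-equivariant homomorphism of BT modules $f:\FN'_{\inf}\to\FN_{\inf}$ maps $\FN'$ into $\FN$.
\end{lemma}

\begin{proof}
By $p$-adic completeness we may assume that the modules are torsion. Let a subscript $n$ denote reduction modulo $I^n$. It suffices to show that $f(\FN'_n)\subseteq\FN_n$ for all $n$. By faithful flatness $\FN_n$ is the intersection of $\FN_n\otimes\Ainf$ and $\FN_n[1/E]$, so we only need $f(\FN'_n)\subseteq\FN_n[1/E]$. For $n=1$ this follows from Fontaine's equivalence. If it holds for $n$, then $f(\varphi(\FN'_{n+1}))\subseteq\FN_{n+1}$ since $\varphi(I^n)\subseteq I^{n+1}$. Hence $Ef(\FN'_{n+1})\subseteq\FN_{n+1}$.
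\end{proof}

The next contraction argument is familiar from the study of Galois actions on Breuil--Kisin modules; cf.\ \cite{CLiu,Oze}.

\begin{lemma}\label{Le:Rigid}
Let $\FM$ be a torsion BT module over $\FS_{\inf}$ and $g\in\GG_K$. Two $g$-semilinear endomorphisms of $\FM$ which commute with $\varphi$ and agree modulo $(\Fb,I^n)$ for all $n$ are equal.
\end{lemma}

\begin{proof}
Let $f$ be their difference on $M=\FM/I^n\FM$. By \eqref{Eq:n} we have $f(M)\subseteq u_1z^\delta M$ for some $\delta>0$. Since the span of $\varphi(M)$ contains $EM$, we get $Ef(M)\subseteq u_0z^{p\delta}M$, that is, $f(M)\subseteq u_1z^{p\delta}M$. Iterating gives $f=0$.
\end{proof}

\subsection{The modules associated to group schemes}

By a \emph{prism over $R$} we mean a bounded prism $(B,J)$ in the sense of \cite{BS}, without $p$-torsion, together with a map $R\to B/J$. The four rings above with $J=(E)$ are prisms over $R$. Their inclusions and the Galois actions are morphisms of such.

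\begin{proposition}\label{Pr:AL}
\leavevmode
\begin{enumerate}
\item For each prism $(B,J)$ over $R$, the prismatic Dieudonn\'e crystal gives an exact contravariant functor $G\mapsto\FM_B(G)$ from $\pdiv(R)$ to finite projective $\varphi$-modules over $B$ for which $J$ kills the cokernel of the linearization. It is compatible with base change in $B$.
\item For $B=\FS_\pi$ this is an anti-equivalence with the category of free BT modules.
\item Every $H\in\fin(R)$ is the kernel of an isogeny $G_0\to G_1$ in $\pdiv(R)$, and $\FM_B(H)=\coker(\FM_B(G_1)\to\FM_B(G_0))$ is a functor of $H$ compatible with base change. For $B=\FS_\pi$ it is an anti-equivalence with the category of torsion BT modules.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) see \cite[\S4.6 and \S5.2]{AL}; cf.\ also \cite{Ito}. Part (3) follows by the argument of \cite[Theorem 2.3.5]{Kis}, given over regular local rings in \cite[Theorem 8.5]{Lau1}. It identifies the torsion objects on both sides with the isogenies inside the bounded derived category, and it applies to every equivalence that is exact in both directions. In our case exactness of a complex can be tested over $k$ on both sides, where the functor is the classical Dieudonn\'e module up to a Frobenius twist. See also \cite{MM}.
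\end{proof}

The values at $\FS_\pi$, $\FS_r$, $\FS_\infty$, $\FS_{\inf}$ are denoted by $\FM_\pi(H)$, $\FM_r(H)$, $\FM(H)$, $\FM_{\inf}(H)$. By functoriality $\Gamma_K$ acts on the second and third, and $\GG_K$ acts on $\FM_{\inf}(H)=\FM_\pi(H)_{\inf}$, with $\GG_\pi$ fixing $\FM_\pi(H)$. These actions are continuous. Indeed, the continuous maps from the group to the ring form a prism over $R$. Base change along the constant map and the orbit map shows that for a $p$-divisible group the matrix of $g$ is continuous in $g$, and the torsion case is a quotient of this.

\section{Descent along the Kummer tower}

In this section we show that a torsion BT module over $\FS_{\inf}$ with enough $\Fb$-invariant elements descends to $\FS_\pi$. No group schemes are involved.

\subsection{Almost invariant scalars}

We start with Tate's trace argument.

\begin{lemma}\label{Le:Ax}
Let $\HH\subseteq\GG_K$ be a closed subgroup such that $C^\HH$ is perfectoid. Let $T$ be a finite abelian $p$-group with a continuous action of $\HH$, and let $\Lambda$ be an $\HH$-stable $\Ainf$-submodule of $V=T\otimes W(C^\flat)$ with $\Lambda[1/z]=V$. If $m\in V$ satisfies $(h-1)m\in\Fn\Lambda$ for all $h\in\HH$, then $m\in V^\HH+\Fn\Lambda$.
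\end{lemma}

\begin{proof}
The group $\HH$ is the absolute Galois group of the perfect field $L_0=(C^\HH)^\flat$, whose algebraic closure is dense in $C^\flat$. Let $p^NT=0$. Since $\Fn\Lambda$ is open, we may assume that $m\in T\otimes W_N(L_1)$ for a finite Galois extension $L_1/L_0$ that trivializes $T$. The finitely many elements $(h-1)m$ then lie in $z^{2\delta}\Lambda$ for some $\delta>0$. Choose $\alpha\in W_N(L_1)$ of trace $1$. After replacing $\alpha$ by $\varphi^{-s}(\alpha)$ for large $s$, the elements $z^\delta h(\alpha)$ are integral. The trace $m'$ of $\alpha m$ is invariant, and $m'-m=\sum_hh(\alpha)(hm-m)$ lies in $z^\delta\Lambda$.
\end{proof}

\begin{corollary}\label{Co:Ax}
We have $(\Ainf/\Fb)^{\HH_K}=A_L/u_1\Fn_L$.
\end{corollary}

\begin{proof}
Clearly $\Fb\cap A_L=u_1\Fn_L$. As $\Ainf/\Fb$ has no $p$-torsion, the lemma for $\Lambda=u_1\OO_{C^\flat}$ shows that $A_L\to(\Ainf/\Fb)^{\HH_K}$ is surjective modulo $p$. It is surjective by completeness.
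\end{proof}

The next lemma is the analogue in characteristic $p$ of the computation of Le Borgne \cite{LB}. For positive $a\in\ZZ[1/p]$ put
\[
w(a)=\frac ae+\frac{p^{v_p(a)+1}}{p-1}.
\]

\begin{lemma}\label{Le:Mono}
Let $c\ge0$ be rational and let $x\in\OO_{C^\flat}$ satisfy $v(gx-x)>c$ for all $g\in\GG_K$. Up to an element of valuation $>c$, the element $x$ is a finite $k$-linear combination of $1$ and of monomials $\varpi^a$ with $w(a)>c$.
\end{lemma}

\begin{proof}
By Lemma \ref{Le:Ax} for $\GG_\pi$ we may assume that $x=\sum x_a\varpi^a$ is a finite sum with $x_a\in k$. Choose $\tau\in\GG_K$ that moves $\pi^{1/p}$. Then $\kappa(\tau)$ is a unit, so $\tau\varpi^a-\varpi^a=(\varepsilon^{a\kappa(\tau)}-1)\varpi^a$ has valuation $w(a)$ for $a>0$. The rational number $e\,w(a)$ has the same $p$-adic valuation as $a$. Hence $w(a)$ determines $v_p(a)$, and then $a$. So there is no cancellation, and $v(\tau x-x)$ is the minimum of the $w(a)$ with $a>0$ and $x_a\ne0$.
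\end{proof}

\begin{lemma}\label{Le:Scalars}
Let $\Fc$ be $\Fa$ or $\Fb$.
\begin{enumerate}
\item If $x\in\OO_{C^\flat}$ satisfies $v(gx-x)>c+\frac1{p-1}$ for all $g\in\GG_K$, with $c\ge0$ rational, then $v(x-y)>c$ for some $y\in k[\varpi]$.
\item Every $\Fc$-invariant $x\in\OO_{C^\flat}$ lifts to $A^\Fc$. If $v(x)>0$ it lifts to $A^\Fc\cap\Fn$.
\item We have $A^\Fa\subseteq W[[z]]+E\Fn$.
\end{enumerate}
\end{lemma}

Part (2) is akin to the vanishing of $H^1$ with Witt vector coefficients conjectured by Hesselholt and proved in \cite{HP}.

\begin{proof}
(1) For $a\notin\ZZ$ we have $w(a)\le v(\varpi^a)+\frac1{p-1}$. Apply Lemma \ref{Le:Mono}.

(2) Since $\varphi$ maps $A^\Fb$ bijectively onto $A^\Fa$, we may take $\Fc=\Fa$. Elements of valuation $>\frac p{p-1}$ lift to $\Fa$, so by Lemma \ref{Le:Mono} it suffices to lift $\varpi^a$ when $w(a)>\frac p{p-1}$. For $a\in\ZZ$ take $z^a$. Otherwise $a/e>\frac p{p-1}-\frac1{p-1}=1$. Then $a'=p(a-e)$ is positive, with $v_p(a')=v_p(a)+1$ and $w(a')=p\,w(a)-p>\frac p{p-1}$. By induction on $-v_p(a)$, the element $\varpi^{a'}$ has a lift $y\in A^\Fa$. Now $P\varphi^{-1}(y)$ lifts $\varpi^a$, and it lies in $A^\Fa$ by \eqref{Eq:P}. Finally, if $v(x)>0$, the image in $W(\bar k)$ of a lift in $A^\Fc$ lies in $pW$ and can be subtracted.

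(3) For $x\in A^\Fa$ we have $\theta(x)\in\OO_C^{\GG_K}=\OO_K$, so $x=s+Py$ with $s\in W[[z]]$. By \eqref{Eq:P} the element $y$ is $\Fb$-invariant, and hence $y\in W+\Fn$.
\end{proof}

\subsection{An Ax--Sen--Tate theorem for modules}

A \emph{torsion lattice} is a finitely generated $\Ainf$-module $M$, killed by a power of $p$ and without $E$-torsion, with a semilinear action of $\GG_K$. Its \emph{length} is that of $M[1/E]$ over $W(C^\flat)$. A torsion lattice killed by $p$ is free over $\OO_{C^\flat}$.

\begin{lemma}\label{Le:Dev}
Let $\Fc$ be $\Fa$ or $\Fb$. Let $M\to M''$ be an equivariant surjection of torsion lattices with kernel $M'$, where $pM''=0$. Assume that $M$ is generated by finitely many $\Fc$-invariant elements $x_i$.
\begin{enumerate}
\item We have $\Fc M\cap M'=\Fc M'$.
\item Every $\Fc$-invariant element of $M''$ lifts to $\sum A^\Fc x_i$. If it lies in $\Fn M''$, it lifts to $\sum(A^\Fc\cap\Fn)x_i$.
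\item The module $M'$ is generated by finitely many elements of $\sum A^\Fc x_i$, and these are $\Fc$-invariant in $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eq:n}, $\Fc M$ is a union of modules $cM$ where $c\in\Fc$ is a non-zero divisor on $M''$. This gives (1). After renumbering, $x_1,\ldots,x_h$ map to a basis of $M''$. The coordinates of a $\Fc$-invariant element in this basis are $\Fc$-invariant, so (2) follows from Lemma \ref{Le:Scalars}(2). In particular, for each $i$ there is $\tilde x_i\in\sum_{j\le h}A^\Fc x_j$ with the same image in $M''$ as $x_i$. The elements $x_i-\tilde x_i$ and $px_1,\ldots,px_h$ generate $M'$. They are $\Fc$-invariant in $M$, hence in $M'$ by (1).
\end{proof}

\begin{proposition}\label{Pr:AST}
Let $EM\subseteq N\subseteq M$ be torsion lattices. Assume that $M$ is generated by finitely many elements $x_i$ which are $\Fa$-invariant in $M$, and that $N$ is generated by elements which are $\Fb$-invariant in $N$. If $y\in M$ satisfies $(g-1)y\in\Fb N$ for all $g\in\GG_K$, then
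\[
y\in\textstyle\sum_iW[[z]]\,x_i+\Fn N.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Le:Scalars}(3) and the inclusion $EM\subseteq N$ it suffices to show that $y\in\sum A^\Fa x_i+\Fn N$. We use induction on the length of $M$. Note that $\Fa M\subseteq\Fb N$.

If $pM=0$, choose a basis among the $x_i$ and replace the action by the semilinear action that fixes this basis. The two actions agree modulo $\Fa M$, so all hypotheses are preserved. If the length is one, we then have $M=\OO_{C^\flat}$ and $N=\{x\mid v(x)\ge c\}$, and the assertion is Lemma \ref{Le:Scalars}(1).

If the length is greater than one, there is an equivariant exact sequence $0\to M'\to M\to M''\to0$ with non-zero ends in which $M''$ is a torsion lattice killed by $p$. Namely, take a coordinate projection if $pM=0$, and $M'=M\cap pM[1/E]$ otherwise. Let $N''$ be the image of $N$ and let $N'=N\cap M'$. The pair $(M'',N'')$ satisfies the hypotheses. So does $(M',N')$, by Lemma \ref{Le:Dev}(3) applied to $M$ and to $N$, with generators of $M'$ that lie in $\sum A^\Fa x_i$.

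By induction there is $x\in\sum A^\Fa x_i$ such that the image of $y-x$ in $M''$ lies in $\Fn N''$. This image is $\Fb$-invariant in $N''$ because $(g-1)x\in\Fa M\subseteq\Fb N$. By Lemma \ref{Le:Dev}(2) it lifts to an element $n\in\Fn N$ which is $\Fb$-invariant in $N$. Then $y'=y-x-n$ lies in $M'$, and $(g-1)y'\in\Fb N\cap N'=\Fb N'$. The inductive hypothesis for $y'$ finishes the proof.
\end{proof}

\begin{corollary}\label{Co:Step}
Let $\FM$ be a torsion lattice generated by $\Fb$-invariant elements. Let $M$ be a stable submodule containing $E\FM$, and let $Q\subseteq M$ be a finite $W[[z]]$-submodule which generates $M$ and whose elements are $\Fa$-invariant in $M$. Then
\[
\FN=\{m\in\FM\mid Pm\in Q\}
\]
is a finite $W[[z]]$-module of\/ $\Fb$-invariant elements, and it generates $\FM$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{Eq:P}. Put $N=P\FM$, so that $EM\subseteq N\subseteq M$ and $\Fb N=\Fa\FM$. If $m$ is $\Fb$-invariant in $\FM$, then $Pm$ is $\Fb$-invariant in $N$ by \eqref{Eq:P}, and such elements generate $N$. Proposition \ref{Pr:AST} gives $Pm\in Q+P\Fn\FM$, hence $m\in\FN+\Fn\FM$. We conclude by Nakayama's lemma.
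\end{proof}

\subsection{Descent of BT modules}

\begin{proposition}\label{Pr:Descent}
Let $\FM$ be a torsion BT module over $\FS_{\inf}$ with an action of $\GG_K$ such that each $\FM_n=\FM/I^n\FM$ is generated over $\Ainf$ by $\Fb$-invariant elements. Then $\FM=\FN_{\inf}$ for a torsion BT module $\FN$ over $\FS_\pi$ whose elements are $\Fb$-invariant in every $\FM_n$.
\end{proposition}

\begin{proof}
The $\FM_n$ are torsion lattices. We construct finite $\varphi$-stable $\FS_\pi$-submodules $\FN_n\subseteq\FM_n$ of $\Fb$-invariant elements such that $\FN_n\otimes_{W[[z]]}\Ainf=\FM_n$ and $\FN_{n+1}/I^n\FN_{n+1}=\FN_n$.

a) The case $n=1$. The \'etale $\varphi$-module $V=\FM_1[1/E]$ over $W(C^\flat)$ equals $T\otimes W(C^\flat)$, where $T=V^{\varphi=1}$ is finite with a continuous action of $\GG_K$. By Fontaine's equivalence $V=D\otimes W(C^\flat)$ for an \'etale $\varphi$-module $D$ over $W[[z]][1/P]$ fixed by $\GG_\pi$. The Frobenius of $V$ is bijective. Since $D$ is a direct sum of cyclic modules, the span of the $z^aD$ with $a\in\ZZ[1/p]$ is dense in $V^{\GG_\pi}$. Hence so is the increasing union of the $\varphi^{-s}(D)$ for $s\ge0$.

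Adding elements of the open submodule $\Fb\FM_1$ to $\Fb$-invariant generators gives $\Fb$-invariant generators. By Lemma \ref{Le:Ax} with $\Lambda=u_1\FM_1$ and by density, $\FM_1$ therefore has finitely many $\Fb$-invariant generators $m_i\in\varphi^{-s}(D)$ for some $s$. If $s\ge1$, apply Corollary \ref{Co:Step} with $M=\varphi(\FM_1)$ and $Q=\sum W[[z]]\varphi(m_i)$. As $\varphi^{1-s}(D)$ is a module over $W[[z]][1/P]$, we obtain $\Fb$-invariant generators in $\varphi^{1-s}(D)$. Thus we can reach $s=0$.

Then put $\FN_1=\sum W[[z]]m_i\subseteq D$. By flatness $\FN_1\otimes\Ainf$ embeds in $D\otimes\Ainf=V$, with image $\FM_1$. Faithful flatness gives $\FN_1=D\cap\FM_1$, which is stable under $\varphi$.

b) From $n$ to $n+1$. Put $Q=\FN_n\otimes_{\FS_\pi/I^n,\varphi}\FS_\pi/I^{n+1}$. Then $M=Q\otimes_{W[[z]]}\Ainf$ is equal to $\varphi^*\FM/I^{n+1}\varphi^*\FM$. We view it as a submodule of $\FM_{n+1}$ containing $E\FM_{n+1}$. The elements of $Q$ are $\Fa$-invariant in $M$ since $\varphi(\Fb)=\Fa$. By Corollary \ref{Co:Step},
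\[
\FN_{n+1}=\{m\in\FM_{n+1}\mid Pm\in Q\}
\]
is a finite $\FS_\pi$-module of $\Fb$-invariant elements, and $\FN_{n+1}\otimes\Ainf\to\FM_{n+1}$ is surjective. This map is injective by flatness because $P$ embeds $\FN_{n+1}$ in $Q$.

The image of $Q$ in $\FM_n$ is spanned by $\varphi(\FN_n)\subseteq\FN_n$, and $\FN_n\cap P\FM_n=P\FN_n$. So $\FN_{n+1}$ maps into $\FN_n$, and $\FN_{n+1}/I^n\FN_{n+1}=\FN_n$ by faithful flatness. It follows that $\varphi(\FN_{n+1})\subseteq Q\subseteq\FN_{n+1}$.

c) The limit $\FN=\varprojlim\FN_n$ is a finite $\FS_\pi$-module with $\FN/I^n\FN=\FN_n$, and $\FN_{\inf}=\varprojlim\FM_n=\FM$. The properties defining a torsion BT module descend along the faithfully flat map $\FS_\pi\to\FS_{\inf}$.
\end{proof}

\section{Dieudonn\'e theory over the cyclotomic tower}

We now prove Theorem \ref{Th:Main}.

\subsection{Strong Wach modules}

\begin{proposition}\label{Pr:Strong}
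For $H$ in $\fin(R)$ or $\pdiv(R)$ the module $\FM(H)$ is a strong Wach module. Moreover, $\GG_K$ fixes $\FM_\pi(H)\subseteq\FM_{\inf}(H)$ modulo $(\Fb,I^n)$ for all $n$.
\end{proposition}

\begin{proof}
Let $B'=(\Ainf/\Fb)[[t]]$ and $B=(A_L/u_1\Fn_L)[[t]]$, so $B=(B')^{\HH_K}$ by Corollary \ref{Co:Ax}. Both rings are $p$-adically complete, have no $p$-torsion or $E$-torsion, and inherit the Frobenius lift. They satisfy $(E-p)^2=0$. Hence they are prisms over $R$.

The image of $\FS_\pi\to B'$ is fixed by $\GG_K$, so it lies in $B$. As $E$ is an $\HH_K$-invariant non-zero divisor, $B/E\to B'/E$ is injective. Thus $\FS_\pi\to B$ is a morphism of prisms over $R$, and it is unchanged by composition with elements of $\Gamma_K$. It follows that
\[
\FM(H)\otimes_{\FS_\infty}B=\FM_\pi(H)\otimes_{\FS_\pi}B,
\]
where $\Gamma_K$ acts on the right through $B$ alone. This gives the first assertion, and scalar extension to $B'$ gives the second.
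\end{proof}

For a BT module $\FM$ over $\FS_\infty$ with an action of $\Gamma_K$ we consider the condition
\begin{equation}\label{Eq:Star}
\text{each $\FM_{\inf}/(p^N,I^n)$ is generated over $\Ainf$ by $\Fb$-invariant elements.}
\end{equation}
It holds for strong Wach modules because the $t_i$ are invariant.

\begin{proposition}\label{Pr:Equiv}
The functor $H\mapsto\FM(H)$ is fully faithful on $\fin(R)$ and on $\pdiv(R)$. Its essential image consists of the torsion, respectively free, modules that satisfy \eqref{Eq:Star}. These are exactly the strong Wach modules.
\end{proposition}

\begin{proof}
Full faithfulness follows from Lemma \ref{Le:ff} for $\FS_\pi$ and Proposition \ref{Pr:AL}. By Proposition \ref{Pr:Strong} it remains to show that a module $\FM$ with \eqref{Eq:Star} lies in the essential image.

Let $\FM$ be torsion. Propositions \ref{Pr:Descent} and \ref{Pr:AL} give $H\in\fin(R)$ and an isomorphism of BT modules $\FM_{\inf}\cong\FM_\pi(H)_{\inf}=\FM_{\inf}(H)$. The two actions of $\GG_K$ both fix $\FM_\pi(H)$ modulo $(\Fb,I^n)$ for all $n$, so they coincide by Lemma \ref{Le:Rigid}. Taking $\HH_K$-invariants gives $\FM\cong\FM(H)$.

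Let $\FM$ be free. The torsion case gives BT modules $\FN^{(N)}$ over $\FS_\pi$, fixed by $\GG_\pi$, with $\FN^{(N)}_{\inf}=\FM_{\inf}/p^N$. They form a projective system by Lemma \ref{Le:ff}. By faithful flatness $\FN^{(N)}$ is free over $\FS_\pi/p^N$ and equal to $\FN^{(N+1)}/p^N$. The limit is a free BT module, hence of the form $\FM_\pi(G)$, and $\FM_{\inf}\cong\FM_{\inf}(G)$. This isomorphism is equivariant modulo each $p^N$ by Lemma \ref{Le:Rigid}, so $\FM\cong\FM(G)$.
\end{proof}

\subsection{Kummer classes}

To pass from $u_1$ to $\Fb$ we need the subgroup $H^1(\Gamma_K,\mu_{p^N})$ of $H^1(\GG_K,\mu_{p^N})=K^\times/(K^\times)^{p^N}$. The computation is the one behind the special case of the Grunwald--Wang theorem.

\begin{lemma}\label{Le:Kummer}
A class in $H^1(\Gamma_K,\mu_{p^N})$ is represented by an element of $1+\Fm_K$ if $K$ is not special, or if the class lifts to $H^1(\Gamma_K,\mu_{p^{N+1}})$.
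\end{lemma}

\begin{proof}
If $x\in K^\times$ represents the class, then $x\otimes p^{-N}$ lies in the subgroup $X=H^1(\Gamma_K,\mu_{p^\infty})$ of $K^\times\otimes\QQ_p/\ZZ_p$. Since $k$ is perfect, it suffices to show that the valuation $v_K:X\to\QQ_p/\ZZ_p$ kills this element. If $\Gamma_K$ has a topological generator $\gamma$, then $\gamma-1$ is surjective on $\mu_{p^\infty}$, and $X=0$.

Otherwise $p=2$ and $\chi(\Gamma_K)=\pm(1+2^s\ZZ_2)$ with $s\ge2$. Then $X=H^1(\{\pm1\},\mu_{2^s})$ has order two. This settles the case of classes that lift, for which $x\otimes p^{-N}\in2X$.

The field $K\cap F(\mu_{2^\infty})$ is $F(\zeta+\zeta^{-1})$ with $\zeta$ of order $2^s$, and $\beta=2+\zeta+\zeta^{-1}$ is a prime element of it. Both $\beta$ and $-\beta$ are squares in $F(\mu_{2^\infty})$, so neither is a square in $K$. Thus $\beta\otimes\frac12$ generates $X$. If $K$ is not special, $v_K(\beta)=[K:F(\zeta+\zeta^{-1})]$ is even.
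\end{proof}

\begin{proposition}\label{Pr:Improve}
A Wach module $\FM$ satisfies \eqref{Eq:Star} if it is free or if $K$ is not special.
\end{proposition}

\begin{proof}
Let $M=\FM/(p^N,I^n)$; in the torsion case we may assume that $p^N\FM=0$. This is a finite $A_L$-module without $u_1$-torsion, generated by $u_1$-invariant elements. Put $M_{\inf}=M\otimes_{A_L}\Ainf$.

The maximal unramified subextension $K'$ of $K_\infty/K$ is finite. By Galois descent for $\OO_{K'}/\OO_K$ on the level of Witt rings of residue fields, the $\GG_{K'}$-invariants of $M_{\inf}/\Fb M_{\inf}$ are spanned by the $\GG_K$-invariants. So we may replace $K$ by $K'$ and assume that $A_L/\Fn_L=W$.

Then $\Gamma_K$ acts trivially on the $W$-module $\bar M=M/\Fn_LM$, and each of its elements has a $u_1$-invariant lift. Write $\bar M=\bigoplus_j(W/p^{N_j})\bar m_j$ with $u_1$-invariant $m_j\in M$. Let $m$ be one of the $m_j$. Since $\gamma(u_1)/u_1\equiv\chi(\gamma)$ modulo $u_1$, the map
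\[
c:\Gamma_K\to\bar M(1),\qquad c(\gamma)=u_1^{-1}(\gamma-1)m\bmod\Fn_LM
\]
is a cocycle. It is locally constant, because on an open subgroup isomorphic to $\ZZ_p$ it is a homomorphism to a group of finite exponent. As $W/p^{N_j}$ is free over $\ZZ/p^{N_j}$, we can write $c$ as a finite sum $\sum_{j,l}w_{jl}\kappa_{jl}\bar m_j$, with $w_{jl}\in W$ and continuous cocycles $\kappa_{jl}:\Gamma_K\to\ZZ/p^{N_j}(1)$. If $\FM$ is free, we carry this out for $N+1$ and reduce modulo $p^N$, so that the $\kappa_{jl}$ lift.

By Lemma \ref{Le:Kummer}, each $\kappa_{jl}$ is the Kummer cocycle of a suitable $p^{N_j}$-th root of an element of $1+\Fm_K$. Extend this root to a compatible system $\eta_{jl}\in\OO_{C^\flat}$, and put $y_{jl}=[\eta_{jl}^{1/p}]-1\in\Fn$. If $g(\eta_{jl})=\varepsilon^a\eta_{jl}$, then $a\equiv\kappa_{jl}(g)$ modulo $p^{N_j}$, and
\[
(g-1)y_{jl}=(1+y_{jl})\big((1+u_1)^a-1\big)\equiv au_1\pmod{\Fb}.
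\]
Hence $m-\sum w_{jl}y_{jl}m_j$ is $\Fb$-invariant in $M_{\inf}$. It is congruent to $m$ modulo $\Fn$, so these elements generate $M_{\inf}$ as $m$ varies.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{Pr:Sharp}
Let $\FM$ be the ideal of $\OO_{L^\flat}[[t]]$ generated by an element of $L^\flat$ of valuation $1/(pe)$. It is a torsion BT module with an action of\/ $\Gamma_K$ and has the following properties.
\begin{enumerate}
\item It is not a strong Wach module, and so does not come from $\fin(R)$.
\item For every $c<v(u_1)$ it has a generator $b\in L^\flat$ with $v(\gamma(b)/b-1)>c$ for all $\gamma\in\Gamma_K$.
\item If $K$ is special, it is a Wach module.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $d=0$. The module is a BT module because $(p-1)/(pe)\le1$.

(1) Otherwise $\FM$ has a generator $b$ with $v(gb-b)>v(b)+\frac1{p-1}$ for all $g\in\GG_K$. Lemma \ref{Le:Scalars}(1) then gives $v(b)\in\frac1e\ZZ$, which is false.

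(2) We may take $c\ge0$ rational. The element $x=\varpi^{1/p}$ satisfies $g(x)/x=\varepsilon^{\kappa(g)/p}\equiv1$ modulo $u_1$. By Lemma \ref{Le:Ax} for $\HH_K$ there is $b\in L^\flat$ with $v(b/x-1)>c$, and this $b$ has the required property.

(3) We may choose $\zeta$ of order at least $4$ in the definition of special. The field $K'=K(\zeta+\zeta^{-1})\subseteq K_\infty$ is unramified over $K$, so by Galois descent we may assume that $K'=K$. Then $\beta=2+\zeta+\zeta^{-1}$ has odd valuation, and we can choose $\pi\in\beta(K^\times)^2$. Now $\pi^{1/2}\in K_\infty$, so $\kappa(h)$ is even and $v(h(x)/x-1)\ge2$ for $h\in\HH_K$. Lemma \ref{Le:Ax} gives $b\in L^\flat$ with $v(b/x-1)>1=v(u_1)$, and this generator is $u_1$-invariant in $\FM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Part (2) is contained in Proposition \ref{Pr:Equiv}. Together with Proposition \ref{Pr:Improve} it gives (1) and one direction of (3). The other direction is Proposition \ref{Pr:Sharp}.
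\end{proof}

\subsection{Galois representations}

Let $d=0$. For a finite abelian $p$-group $T$ with a continuous action of $\GG_K$, let $T^\vee$ be its Pontryagin dual and put $D^*(T)=(T^\vee\otimes W(C^\flat))^{\HH_K}$.

\begin{corollary}\label{Co:Galois}
For $H\in\fin(\OO_K)$ there is a natural isomorphism of $(\varphi,\Gamma_K)$-modules $\FM(H)[1/E]\cong D^*(H(\bar K))$. The finite flat models of\/ $T$ over $\OO_K$ correspond bijectively to the strong Wach modules $\FM\subset D^*(T)$ with $\FM[1/E]=D^*(T)$. The word ``strong'' can be omitted if $K$ is not special.
\end{corollary}

\begin{proof}
For $G\in\pdiv(\OO_K)$, full faithfulness of the prismatic Dieudonn\'e functor over $\OO_C$ \cite{AL} gives $T_p(G)=\Hom_\varphi(\FM_{\inf}(G),\Ainf)$. Here the target can be replaced by $W(C^\flat)$, since a finitely generated $\varphi$-stable $\Ainf$-submodule of $W(C^\flat)$ lies in $\Ainf$. Thus $\FM_{\inf}(G)\otimes W(C^\flat)=\Hom(T_p(G),W(C^\flat))$. Passing to the cokernel of an isogeny and to $\HH_K$-invariants proves the first assertion. The rest follows from Theorem \ref{Th:Main}.
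\end{proof}

\section{Noetherian coefficient rings}

In this section we deduce Theorems \ref{Th:Cyc} and \ref{Th:Norms} from Theorem \ref{Th:Main}.

\subsection{Cyclotomic fields}

Let $K\subseteq F_r$ with $r\ge1$, and put $q=1+u_r$. For $1\le s\le r$ we consider
\[
B_s=\FS_r/u_s\FS_r=W[[t]][q]/(q^{p^{r-s}}-1).
\]
In this ring $E=p$. Since $\Gamma_K$ permutes the basis given by the powers of $q$, we have
\begin{equation}\label{Eq:Perm}
B_s^{\Gamma_K}/p=(B_s/p)^{\Gamma_K}.
\end{equation}

\begin{lemma}\label{Le:CycNec}
For $H$ in $\fin(R)$ or $\pdiv(R)$, the module $\FM_r(H)/u_1$ is generated by invariants. If $K$ is special and $r\ge2$, so is $\FM_r(H)/u_1u_r$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Perm} the ring $B=B_1^{\Gamma_K}$ with the ideal $(p)$ is a prism over $R$. So $\FM_r(H)/u_1=\FM_B(H)\otimes_BB_1$, and $\Gamma_K$ fixes the first factor.

If $K$ is special and $r\ge2$, then $K=F(\zeta+\zeta^{-1})$ where $\zeta$ has order $2^s$ with $2\le s\le r$. Put $x=1+u_s$ and $y=x+x^{-1}-2$. We have $\varphi(y)=y^2+4y$, and $x^{-2^{s-2}}E=\varphi^{s-2}(y)+2$ is an Eisenstein polynomial in $y$ that defines $K$. Hence $W[[y,t]]\subset\FS_r$ is a prism over $R$. For $\gamma\in\Gamma_K$ write $\chi(\gamma)=\pm a$ with $a\equiv1$ modulo $2^s$. Then
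\[
\gamma(y)-y=x^{-a}(x^{a-1}-1)(x^{a+1}-1)\in u_0u_s\FS_r\subseteq u_1u_r\FS_r.
\]
So the map from $W[[y,t]]$ to the prism $\FS_r/u_1u_r$ has invariant image, and we conclude as before.
\end{proof}

\begin{lemma}\label{Le:CycFree}
Let $\FM$ be a free BT module over $\FS_r$ with an action of\/ $\Gamma_K$ which is trivial on $\FM/u_r\FM$. Then $\FM/u_1\FM$ has an invariant basis.
\end{lemma}

For $K=F_r$ this is essentially in \cite[\S3.3]{CL}.

\begin{proof}
Assume that $\FM/u_{s+1}$ has an invariant basis, where $1\le s<r$. Then so has the $B_s$-module $M=\varphi^*\FM/u_s$. The map $\psi:\FM/u_s\to M$ is $p$ times the inverse of the linearization of $\varphi$. It is therefore injective and equivariant, and its image $Q$ contains $pM$.

The cokernel of $\psi$ over $\FS_r$ is free over the regular ring $\FS_r/E$ by the Auslander--Buchsbaum formula. Hence $Q/pM$ is a $\Gamma_K$-stable direct summand of $M/pM$. After reordering the invariant basis it is the graph of a unique matrix over $B_s/p$. The entries of this matrix are invariant, so they lift to $B_s^{\Gamma_K}$ by \eqref{Eq:Perm}. Thus $Q\cong\FM/u_s$ is generated by invariants and has an invariant basis. The lemma follows by descending induction on $s$.
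\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Cyc}]
By Lemma \ref{Le:CycNec} the functor $\FM_r$ takes values in the stated categories. Scalar extension from these to $\FS_\infty$ is fully faithful by Lemma \ref{Le:ff}. It produces Wach modules, by Lemma \ref{Le:CycFree} in case (1), and strong Wach modules in case (3). The composition of the two functors is the equivalence of Theorem \ref{Th:Main}, so both are equivalences.
\end{proof}

\begin{remarks}
Continuity of the action is not assumed in \cite{CL}, but it is automatic in case (1). On each quotient of $\FM$ by a power of the maximal ideal, an open subgroup $\ZZ_p\subseteq\Gamma_K$ acts linearly and unipotently, hence through a group of finite exponent.

The condition of case (1) does not suffice for torsion modules. For $K=F_{r-1}$ with $r\ge2$ it holds for the module $u_rk[[u_r,t]]$, whose scalar extension is the module of Proposition \ref{Pr:Sharp}.
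\end{remarks}

\subsection{The field of norms}

Let $K$ be arbitrary again. The union of the rings $\OO_r$ is dense in $\OO_{L^\flat}$, and the fraction field of $\OO_r$ has absolute Galois group $\HH_K$. The proof of Lemma \ref{Le:ff} uses only Fontaine's equivalence and faithful flatness. So it applies to the modules of Theorem \ref{Th:Norms} and the extension $\OO_r[[t]]\to\OO_{C^\flat}[[t]]$.

\begin{proof}[Proof of Theorem \ref{Th:Norms}]
Since $\varpi$ is $\Fa$-invariant, Lemma \ref{Le:Ax} gives $r_0\ge1$ and $\varpi'\in\OO_{r_0}$ such that $c=v(\varpi'-\varpi)-1>\frac1{p-1}$. Let $r\ge r_0$. Scalar extension to $\OO_{L^\flat}[[t]]$ is fully faithful on the modules in question. By Theorem \ref{Th:Main} it produces modules $\FM(H)$ with $pH=0$. It remains to show that each such $\FM(H)$ descends to $\OO_r[[t]]$ with a basis invariant modulo $u_1\Fm_r$.

The module $\FM_\pi(H)$ is free over $k[[\varpi,t]]$ by the Auslander--Buchsbaum formula. Choose a basis $\mathbf m$ and write $\varphi(\mathbf m)=\mathbf mX$, with $XY=\varpi^e$. Substituting $\varpi'$ for $\varpi$ gives matrices $X'$ and $Y'$ over $\OO_r[[t]]$ with $X'Y'=(\varpi')^e$. Extend $v$ to matrices of power series as the infimum over all coefficients. Then $v(X-X')\ge c+1$ and $v(X'^{-1})\ge-1$. Since $pc-1>c$, the map
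\[
U\mapsto X\varphi(U)X'^{-1}
\]
is a contraction of the set of matrices over $\OO_{C^\flat}[[t]]$ with $v(U-1)\ge c$. For its fixed point $U$, the basis $\mathbf m'=\mathbf mU$ of $\FM_{\inf}(H)$ satisfies $\varphi(\mathbf m')=\mathbf m'X'$. By Proposition \ref{Pr:Strong} it is fixed by $\GG_K$ modulo $(\Fb,I^n)$ for all $n$.

The semilinear action of $\HH_K$ that fixes $\mathbf m'$ commutes with $\varphi$, so it is the given action by Lemma \ref{Le:Rigid}. Hence $\mathbf m'$ is a basis of $\FM(H)$. Let $\FM'$ be its span over $\OO_r[[t]]$. For $\gamma\in\Gamma_K$, Lemma \ref{Le:ff} applied to $\FM'$ and $\gamma(\FM')$ shows that $\gamma(\FM')=\FM'$. The matrix of $\gamma$ in the basis $\mathbf m'$ thus has entries in $\OO_r[[t]]$, and it is congruent to $1$ modulo $u_1\Fm_r$.
\end{proof}

\end{document}
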